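\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Var}{\mathop{\mathrm{Var}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\a}{\mathfrak a}
\renewcommand{\d}{\mathrm d}
\newcommand{\ff}[2]{#1^{\underline{#2}}}

\title{The Airy$_\infty$ line ensemble through characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Gorin and Kleptsyn which identify the Airy$_\infty$ line ensemble as the common edge limit of the Gaussian corners process and of the Dyson Brownian Motion at $\beta=\infty$. Instead of the particles we follow their characteristic polynomial. In both models the fluctuations of its Hermite coefficients are independent Gaussian processes with independent increments. This turns each of the two covariances into a single sum, and the two sums are Riemann sums for the same integral.
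\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivations}
For $\lambda=(\lambda_1\le\dots\le\lambda_N)$ write $\Delta(\lambda)=\prod_{a<b}(\lambda_b-\lambda_a)$ and $|\lambda|^2=\sum_a\lambda_a^2$. The Gaussian $\beta$ ensemble is the law with density proportional to $\Delta(\lambda)^\beta\exp(-\tfrac\beta4|\lambda|^2)$. At $\beta=1,2,4$ it describes the eigenvalues of real, complex, and quaternion Gaussian matrices. As $\beta\to\infty$ the particles freeze at the roots $x_1^N<\dots<x_N^N$ of the monic Hermite polynomial $H_N$ for the weight $e^{-x^2/2}$, with Gaussian fluctuations of order $\beta^{-1/2}$, see \cite{DE}.

Gorin and Kleptsyn \cite{GK} studied these fluctuations when either the matrix size or time is added as a second coordinate. They found that near the edge of the spectrum the two choices produce the same explicit Gaussian process. The aim of this text is to derive their result by an elementary argument, which also shows why the two answers agree.

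\subsection{Two extensions and their asymptotics}
The \emph{Gaussian $\beta$ corners process} is a random array with rows $\chi^k=(\chi^k_1\le\dots\le\chi^k_k)$, $k=1,2,\dots$, which interlace: $\chi^{k+1}_a\le\chi^k_a\le\chi^{k+1}_{a+1}$. For every $N$, the density of its first $N$ rows is proportional to
\begin{equation}\label{eq_corners}
\Delta(\chi^N)\exp\bigl(-\tfrac\beta4|\chi^N|^2\bigr)\prod_{k=1}^{N-1}\left[\Delta(\chi^k)^{2-\beta}\prod_{a=1}^k\prod_{b=1}^{k+1}|\chi^k_a-\chi^{k+1}_b|^{\beta/2-1}\right].
\end{equation}
The \emph{Dyson Brownian Motion} $X_1(t)\le\dots\le X_N(t)$ solves
\begin{equation}\label{eq_DBM}
\d X_a(t)=\sum_{b\ne a}\frac{\d t}{X_a(t)-X_b(t)}+\sqrt{\frac2\beta}\,\d W_a(t),\qquad X_a(0)=0,\qquad 1\le a\le N,
\end{equation}
where $W_1,\dots,W_N$ are independent standard Brownian motions. For $\beta\ge1$ there is a unique strong solution. It is continuous on $[0,\infty)$, and its coordinates are distinct at all positive times, see \cite[Section 4.3]{AGZ}.

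Let $\a_1>\a_2>\dots$ be the zeros of the Airy function $\Ai$. The \emph{Airy$_\infty$ line ensemble} is the centered Gaussian process $\mathfrak Z(i,t)$, $i\in\mathbb Z_{>0}$, $t\in\mathbb R$, with
\begin{equation}\label{eq_limit}
\E\,\mathfrak Z(i,s)\mathfrak Z(j,t)=2\int_0^\infty\mathcal A_i(y)\mathcal A_j(y)\,e^{-|t-s|y}\,\frac{\d y}{y},\qquad \mathcal A_i(y)=\frac{\Ai(\a_i+y)}{\Ai'(\a_i)}.
\end{equation}
We prove the two main results of \cite{GK}, which are Theorems 1.1 and 1.2 there. In both, each limit is understood as convergence of finite-dimensional distributions of processes indexed by $(i,t)\in\mathbb Z_{>0}\times\mathbb R$.

\begin{theorem}\label{Theorem_corners}
Set $\kappa(t)=N+\lfloor2tN^{2/3}\rfloor$. The Gaussian $\beta$ corners process satisfies
$$
\lim_{N\to\infty}\lim_{\beta\to\infty}N^{1/6}\sqrt\beta\,\Bigl(\chi^{\kappa(t)}_{\kappa(t)+1-i}-x^{\kappa(t)}_{\kappa(t)+1-i}\Bigr)=\mathfrak Z(i,t).
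$$
\end{theorem}

\begin{theorem}\label{Theorem_DBM}
Set $\tau(t)=1+2tN^{-1/3}$. The Dyson Brownian Motion satisfies
$$
\lim_{N\to\infty}\lim_{\beta\to\infty}N^{1/6}\sqrt\beta\,\Bigl(X_{N+1-i}(\tau(t))-\sqrt{\tau(t)}\,x^N_{N+1-i}\Bigr)=\mathfrak Z(i,t).
$$
\end{theorem}

\begin{remark}
We have corrected two misprints in the arXiv text of \cite{GK}. Formula (1.3) there omits the factor $\Delta(\chi^N)$ of \eqref{eq_corners}, which is needed for the top row to be the Gaussian $\beta$ ensemble and for consistency in $N$, cf.\ \cite[Definition 1.1]{GS}. In Theorem 1.2 there the difference is printed as $X_{N+1-i}(t)-(\tau(t)\beta/2)^{1/2}x^N_{N+1-i}$. The form given above is the one which matches \eqref{eq_DBM} and is proved in \cite[Section 7.2]{GK}.
\end{remark}

\subsection{Comparison to previous proofs}
The argument of \cite{GK} descends through the corners process from level $\infty$. It represents the fluctuations through a random walk on the roots of the Hermite polynomials, diagonalizes this walk by contour integration, and identifies the eigenfunctions as associated Hermite polynomials. The covariance comes out as an infinite double series, whose terms are analyzed by steepest descent. The Dyson Brownian Motion requires a second diagonalization and the solution of a linear SDE which is singular at $t=0$. We need none of these steps. On the other hand, that route also gives the polymer representations of \cite{GK}, which we do not discuss.

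For a single level, the edge variances were studied by Dumitriu and Edelman \cite{DE} and by Andraus, Hermann, and Voit \cite{AHV}. Our Lemma \ref{Lemma_Airy} is a version of a statement found in both \cite[Section 5]{AHV} and \cite[Theorem 6.1]{GK}. The idea of deducing it from the three-term recurrence is carried out in the former and sketched in the latter, and \cite{AHV} also exploits the normalization of eigenvectors to handle the tail. We include a complete short proof. For fixed finite $\beta$, the edge limits of both models are now known, see \cite{GXZ} and the universality results of \cite{HXX}. Those much harder theorems send $N\to\infty$ with $\beta$ fixed, and we do not use them.

The two exact evolutions from which we start are known as well. Lemma \ref{Lemma_bordering} is the Gaussian case of the Dixon--Anderson change of variables, as developed by Forrester and Rains \cite{FR}. The martingale \eqref{eq_martingale} is a generating function for the martingales of Kornyik, Voit, and Woerner \cite{KVW}; see \cite{Voit} for the link with the heat equation. Nakano, Trinh, and Wang \cite{NTW} recently used the same It\^o computation for the law of large numbers as $\beta\to\infty$ with $N$ fixed, and treated the fluctuations by a moment method. What appears to be new here is the observation that both evolutions decouple in the Hermite basis at the level of fluctuations, and the resulting proof of Theorems \ref{Theorem_corners} and \ref{Theorem_DBM}.

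\subsection{Our method}
Encode a configuration by the monic polynomial $P$ vanishing on it, and write $\partial=\d/\d z$. Up to a small noise, going one level \emph{up} in the corners process applies $z-\partial$ to $P$, and running the Dyson Brownian Motion for time $t$ applies $e^{-t\partial^2/2}$. Both operators map Hermite polynomials to (rescaled) Hermite polynomials. In both models the noise has independent coordinates along the polynomials $P(z)/(z-\text{root})$, and in the corners process also along $P$ itself. When $P=H_k$, these polynomials are orthogonal and have equal norms. Hence the limiting noise is also white in the Hermite basis, and the Hermite coefficients evolve independently.

Section \ref{Section_bases} records this orthogonality. Sections \ref{Section_corners} and \ref{Section_DBM} compute the $\beta\to\infty$ limits, and Section \ref{Section_edge} sends $N\to\infty$ in both models at once. The only asymptotic fact about Hermite polynomials that we quote is the classical location of their largest roots, which is also an input in \cite{GK}: for each fixed $i$,
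\begin{equation}\label{eq_roots}
x^k_{k+1-i}=2\sqrt k+k^{-1/6}\bigl(\a_i+o(1)\bigr),\qquad k\to\infty,
\end{equation}
see \cite[Section 6.32]{Szego}.

\section{Two orthonormal bases}\label{Section_bases}

The polynomials $h_n=H_n/\sqrt{n!}$ are orthonormal for $\langle f,g\rangle=\frac1{\sqrt{2\pi}}\int_{\mathbb R}f(x)g(x)e^{-x^2/2}\,\d x$, and
\begin{equation}\label{eq_Hermite}
H_n'=nH_{n-1},\qquad H_{n+1}=(z-\partial)H_n,\qquad H_n=e^{-\partial^2/2}z^n.
\end{equation}
The next lemma is a classical fact from the theory of Gaussian quadrature.

\begin{lemma}\label{Lemma_basis}
The polynomials $e^k_a(z)=h_k(z)/(z-x^k_a)$, $1\le a\le k$, form an orthonormal basis of the space of polynomials of degree less than $k$. For every $f$ in this space, $\langle f,e^k_a\rangle=f(x^k_a)/h_k'(x^k_a)$.
\end{lemma}

\begin{proof}
Write $f=f(x^k_a)+(z-x^k_a)q$. Since $\langle q,h_k\rangle=0$, we get $\langle f,e^k_a\rangle=c\,f(x^k_a)$ with $c=\langle1,e^k_a\rangle$. To find $c$, take $f=h_k'=\sqrt k\,h_{k-1}$. As $e^k_a$ equals $h_{k-1}/\sqrt k$ plus terms of lower degree, we have $\langle h_k',e^k_a\rangle=1$, so $c=1/h_k'(x^k_a)$. Orthonormality now follows from $e^k_b(x^k_a)=\delta_{ab}\,h_k'(x^k_a)$.
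\end{proof}

Thus the $k\times k$ matrix
\begin{equation}\label{eq_u}
u^k_a(m)=\langle h_{k-m},e^k_a\rangle=\frac{h_{k-m}(x^k_a)}{h_k'(x^k_a)},\qquad 1\le a,m\le k,
\end{equation}
connects two orthonormal bases and is therefore \emph{orthogonal}. With the notation $\ff km=k(k-1)\cdots(k-m+1)$ and $\ff k0=1$, the two equalities in \eqref{eq_u} give
\begin{equation}\label{eq_monic}
\frac{H_k(z)}{z-x^k_a}=\sum_{m=1}^k\sqrt{\ff km}\,u^k_a(m)\,H_{k-m}(z),\qquad\qquad \frac{H_{k-m}(x^k_a)}{H_k'(x^k_a)}=\frac{u^k_a(m)}{\sqrt{\ff km}}.
\end{equation}

We also need to pass from polynomials to their roots. Convergence of polynomials always means convergence of coefficients.

\begin{lemma}\label{Lemma_roots}
Let $H=\prod_{a=1}^k(z-x_a)$ with $x_1<\dots<x_k$, and let $P=\prod_{a=1}^k(z-\lambda_a)$, where $\lambda_1\le\dots\le\lambda_k$ depend on $\beta$. If $\sqrt\beta\,(H-P)\to R$ as $\beta\to\infty$, then $\sqrt\beta\,(\lambda_a-x_a)\to R(x_a)/H'(x_a)$ for each $a$.
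\end{lemma}

\begin{proof}
By continuity of roots, $\lambda_b\to x_b$ for all $b$. It remains to note that the value of $\sqrt\beta\,(H-P)$ at $x_a$ is $\sqrt\beta\,(\lambda_a-x_a)\prod_{b\ne a}(x_a-\lambda_b)$.
\end{proof}

Passing to almost surely convergent subsequences, we see that the lemma also holds for random $P$ and $R$, with convergence in probability.

\section{The corners process at $\beta=\infty$}\label{Section_corners}

The goal of this section is the following description of the inner limit in Theorem \ref{Theorem_corners}.

\begin{proposition}\label{Prop_corners}
As $\beta\to\infty$, the array $\sqrt\beta\,(\chi^k_a-x^k_a)$ converges in finite-dimensional distributions to a centered Gaussian array $\zeta^k_a$ with
\begin{equation}\label{eq_cov_corners}
\E\,\zeta^k_a\zeta^\ell_b=\sum_{m=1}^k\frac2m\,u^k_a(m)\,u^\ell_b(m)\left(\frac{\ff km}{\ff\ell m}\right)^{1/2},\qquad k\le\ell.
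\end{equation}
\end{proposition}

Set $P_0=1$ and $P_k(z)=\prod_{a=1}^k(z-\chi^k_a)$. Define $g_k$ and $w^k_a$ by the partial fraction expansion
\begin{equation}\label{eq_fractions}
\frac{P_{k+1}(z)}{P_k(z)}=z-g_k-\sum_{a=1}^k\frac{w^k_a}{z-\chi^k_a},\qquad k\ge0.
\end{equation}

\begin{lemma}\label{Lemma_bordering}
All the variables $g_k$, $w^k_a$ are independent. Each $g_k$ is $\mathcal N(0,2/\beta)$. Each $w^k_a$ has the Gamma density proportional to $w^{\beta/2-1}e^{-\beta w/2}$ on $w>0$, with mean $1$ and variance $2/\beta$.
\end{lemma}

\begin{proof}
Condition on the first $k$ rows, and write $\mu=\chi^k$, $\lambda=\chi^{k+1}$, $g=g_k$, $w_a=w^k_a$. Below, $\propto$ hides factors which depend only on the conditioning. By \eqref{eq_corners} with $N=k+1$, the density of $\lambda$ is
\begin{equation}\label{eq_conditional}
\propto\ \Delta(\lambda)\exp\bigl(-\tfrac\beta4|\lambda|^2\bigr)\prod_{a=1}^k|P_{k+1}(\mu_a)|^{\beta/2-1}.
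\end{equation}
If $\lambda$ strictly interlaces with $\mu$, then $w_a=-P_{k+1}(\mu_a)/P_k'(\mu_a)>0$. Conversely, if all $w_a>0$, then the right-hand side of \eqref{eq_fractions} increases from $-\infty$ to $+\infty$ on each of the $k+1$ intervals into which $\mu$ cuts the line. So $\lambda\mapsto(g,w)$ is a bijection from the strictly interlacing configurations onto $\mathbb R\times(0,\infty)^k$. Its Jacobian is $\propto\Delta(\lambda)$, because the map from the roots of $P_{k+1}$ to its coefficients has Jacobian $\pm\Delta(\lambda)$, and $(g,w)$ is an invertible affine function of these coefficients.

Next, divide \eqref{eq_fractions} by $z$, take logarithms, and compare the coefficients of $z^{-2}$ at infinity. This gives $|\lambda|^2=|\mu|^2+g^2+2\sum_aw_a$. Since $|P_{k+1}(\mu_a)|\propto w_a$, we conclude from \eqref{eq_conditional} that the conditional density of $(g,w)$ is $\propto e^{-\beta g^2/4}\prod_aw_a^{\beta/2-1}e^{-\beta w_a/2}$. This law does not depend on the first $k$ rows, which determine all the earlier variables.
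\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_corners}]
By Lemma \ref{Lemma_bordering} and the central limit theorem for the Gamma distribution, $\sqrt{\beta/2}\,g_k$ and $\sqrt{\beta/2}\,(w^k_a-1)$ converge jointly in law to independent standard Gaussians $\xi^k_0$ and $\xi^k_a$. By the Skorokhod representation theorem, along any given sequence $\beta\to\infty$ we may assume that the convergence is almost sure.

Since $\sum_aP_k/(z-\chi^k_a)=P_k'$, we can rewrite \eqref{eq_fractions} as
$$
P_{k+1}=(z-\partial)P_k-g_kP_k-\sum_{a=1}^k(w^k_a-1)\frac{P_k}{z-\chi^k_a}.
$$
Subtract this from $H_{k+1}=(z-\partial)H_k$ and multiply by $\sqrt\beta$. Induction on $k$ shows that $\sqrt\beta\,(H_k-P_k)$ has a limit $R_k$ (so that, in particular, $P_k\to H_k$ and $\chi^k_a\to x^k_a$), and that
\begin{equation}\label{eq_R}
R_0=0,\qquad R_{k+1}=(z-\partial)R_k+\sqrt{2\cdot k!}\,\Bigl[\xi^k_0\,h_k+\sum_{a=1}^k\xi^k_a\,e^k_a\Bigr].
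\end{equation}
By Lemma \ref{Lemma_basis}, $h_k,e^k_1,\dots,e^k_k$ is an orthonormal basis of the polynomials of degree at most $k$. The bracket in \eqref{eq_R} is thus a standard Gaussian vector in this space. In the Hermite basis it equals $\sum_{m=1}^{k+1}\eta^k_m\,h_{k+1-m}$, where the $\eta^k_m$ are again standard Gaussians, independent over all $k$ and $m$. Now $\sqrt{k!}\,h_{k+1-m}=\sqrt{\ff k{m-1}}\,H_{k+1-m}$, and $z-\partial$ sends $H_{k-m}$ to $H_{k+1-m}$. Hence the solution of \eqref{eq_R} is
$$
R_k=\sum_{m=1}^kS_m(k)\,H_{k-m},\qquad S_m(k)=\sum_{n=m-1}^{k-1}\sqrt{2\,\ff n{m-1}}\;\eta^n_m.
$$
Here $S_1,S_2,\dots$ are independent Gaussian random walks. From $\ff{(n+1)}m-\ff nm=m\,\ff n{m-1}$ we get
$$
\E\,S_m(k)S_m(\ell)=\Var S_m(k)=\frac2m\,\ff km,\qquad m\le k\le\ell.
$$
Finally, Lemma \ref{Lemma_roots} and \eqref{eq_monic} yield
$$
\sqrt\beta\,(\chi^k_a-x^k_a)\longrightarrow\zeta^k_a=\frac{R_k(x^k_a)}{H_k'(x^k_a)}=\sum_{m=1}^ku^k_a(m)\,\frac{S_m(k)}{\sqrt{\ff km}},
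$$
and \eqref{eq_cov_corners} follows.
\end{proof}

\section{The Dyson Brownian Motion at $\beta=\infty$}\label{Section_DBM}

We now run the same argument in continuous time. We fix $N$ and solve \eqref{eq_DBM} for all $\beta\ge1$ with the same $W_1,\dots,W_N$. The resulting formula agrees with the one in \cite[Section 7.1]{GK}.

\begin{proposition}\label{Prop_DBM}
For each $t>0$, the variables $\sqrt\beta\,(X_a(t)-\sqrt t\,x^N_a)$ converge in probability as $\beta\to\infty$. The limits $\zeta_a(t)$ form a centered Gaussian process with
\begin{equation}\label{eq_cov_DBM}
\E\,\zeta_a(s)\zeta_b(t)=\sqrt{st}\,\sum_{m=1}^N\frac2m\,u^N_a(m)\,u^N_b(m)\left(\frac st\right)^{m/2},\qquad 0<s\le t.
\end{equation}
\end{proposition}

\begin{proof}
Set $P_t(z)=\prod_a(z-X_a(t))$ and $P_{t,a}=P_t/(z-X_a(t))$. Since $P_t$ is affine in each $X_a$, It\^o's formula has no second order term: $\d P_t=-\sum_aP_{t,a}\,\d X_a$. Pairing the terms $(a,b)$ and $(b,a)$ coming from \eqref{eq_DBM}, we find that the drift of $P_t$ is
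$$
-\sum_{a<b}\frac{P_{t,a}-P_{t,b}}{X_a-X_b}=-\sum_{a<b}\ \prod_{c\ne a,b}(z-X_c)=-\tfrac12P_t''.
$$
The operators $T_t=e^{-t\partial^2/2}$, $t\in\mathbb R$, act on polynomials of degree at most $N$, and applying $T_{-t}$ removes this drift:
\begin{equation}\label{eq_martingale}
M_t:=\sqrt\beta\,\bigl(z^N-T_{-t}P_t\bigr)=\sqrt2\,\sum_{a=1}^N\int_0^tT_{-s}P_{s,a}\,\d W_a(s).
\end{equation}
To be precise, we integrate over $[\delta,t]$ and let $\delta\to0$, using that $P_s$ and $P_{s,a}$ are continuous at $s=0$ and that $P_0=z^N$.

Fix $t>0$ and a Euclidean norm on the coefficients, and let $\sigma=t\wedge\inf\{s:\|M_s\|\ge\sqrt\beta\}$. For $s\le\sigma$ the coefficients of $P_s$ are bounded by a constant independent of $\beta$. Hence so are its roots and the integrands in \eqref{eq_martingale}. Doob's inequality gives $\E\sup_{s\le\sigma}\|M_s\|^2\le C$, with $C$ independent of $\beta$. Therefore $\P(\sigma<t)\le C/\beta$, and $P_s\to T_sz^N$ in probability for each $s\le t$.

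By \eqref{eq_Hermite} we have $T_sz^n=s^{n/2}H_n(z/\sqrt s)$ for $s>0$. Thus $X_a(s)\to\sqrt s\,x^N_a$ in probability, and the first identity in \eqref{eq_monic}, evaluated at $z/\sqrt s$, gives
$$
T_{-s}P_{s,a}\longrightarrow T_{-s}\left[\frac{T_sz^N}{z-\sqrt s\,x^N_a}\right]=\sum_{m=1}^N\sqrt{\ff Nm}\,u^N_a(m)\,s^{(m-1)/2}\,z^{N-m}
$$
in probability. After multiplying the left-hand side by $\mathbf 1_{s\le\sigma}$, this convergence is also bounded. By the It\^o isometry, $M_\sigma$ converges in $L^2$, and hence $M_t$ converges in probability, to
$$
\sum_{m=1}^N\widetilde S_m(t)\,z^{N-m},\qquad\text{where}\quad\widetilde S_m(t)=\sqrt{2\ff Nm}\int_0^ts^{(m-1)/2}\,\d B_m(s),\quad B_m=\sum_{a=1}^Nu^N_a(m)\,W_a.
$$
The matrix \eqref{eq_u} is orthogonal, so $B_1,\dots,B_N$ are independent standard Brownian motions. The $\widetilde S_m$ are therefore independent Gaussian processes, with $\E\,\widetilde S_m(s)\widetilde S_m(t)=\frac2m\ff Nms^m$ for $s\le t$.

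Applying $T_t$, we get $\sqrt\beta\,(T_tz^N-P_t)\to\sum_m\widetilde S_m(t)\,T_tz^{N-m}$. Lemma \ref{Lemma_roots} with $H=T_tz^N$ and the second identity in \eqref{eq_monic} yield
$$
\sqrt\beta\,\bigl(X_a(t)-\sqrt t\,x^N_a\bigr)\longrightarrow\zeta_a(t)=\sqrt t\,\sum_{m=1}^Nu^N_a(m)\,\frac{\widetilde S_m(t)}{\sqrt{\ff Nm\,t^m}},
$$
and \eqref{eq_cov_DBM} follows.
\end{proof}

\section{Edge limit: proof of Theorems \ref{Theorem_corners} and \ref{Theorem_DBM}}\label{Section_edge}

It remains to send $N\to\infty$ in \eqref{eq_cov_corners} and \eqref{eq_cov_DBM}. We need the asymptotics of $u^k_a(m)$ only for $m=O(k^{1/3})$, since orthogonality will take care of larger $m$.

\begin{lemma}\label{Lemma_Airy}
Fix $i\ge1$ and $L>0$, and set $\eps=k^{-1/3}$ and $f_m=k^{1/6}u^k_{k+1-i}(m)$. As $k\to\infty$, uniformly over $1\le m\le L/\eps$,
$$
f_m=\mathcal A_i(m\eps)+o(1)\qquad\text{and}\qquad f_m=O(m\eps).
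$$
\end{lemma}

\begin{proof}
Let $x=x^k_{k+1-i}$. Formula \eqref{eq_u} gives $f_1=\eps$, and it extends to $m=0$ with $f_0=0$. The recurrence $zh_n=\sqrt{n+1}\,h_{n+1}+\sqrt n\,h_{n-1}$ at $n=k-m$ and $z=x$ reads
$$
\sqrt{k-m}\,f_{m+1}+\sqrt{k-m+1}\,f_{m-1}=x\,f_m.
$$
Divide by $\sqrt{k-m}$ and use \eqref{eq_roots}. With all error terms uniform over $m\le L/\eps$, we get
$$
f_{m+1}-2f_m+f_{m-1}=\eps^2\bigl(\a_i+m\eps+o(1)\bigr)f_m+O(\eps^3)\,f_{m-1}.
$$
For the column vector $V_m=\bigl(f_m,\,(f_m-f_{m-1})/\eps\bigr)^{\mathsf T}$ this means that
$$
V_{m+1}=\bigl(I+\eps\,G(m\eps)+o(\eps)\bigr)V_m,\qquad V_1=\begin{pmatrix}\eps\\1\end{pmatrix},\qquad G(y)=\begin{pmatrix}0&1\\\a_i+y&0\end{pmatrix}.
$$
By the Airy equation $\Ai''(z)=z\,\Ai(z)$, the vector $U=(\mathcal A_i,\mathcal A_i')^{\mathsf T}$ solves $U'=GU$ with $U(0)=(0,1)^{\mathsf T}$. In particular, $U(y+\eps)=(I+\eps G(y))U(y)+O(\eps^2)$ for $y\in[0,L]$. So the errors $\delta_m=\|V_m-U(m\eps)\|$ satisfy $\delta_1=O(\eps)$ and $\delta_{m+1}\le(1+C\eps)\delta_m+o(\eps)$, where $C$ depends only on $i$ and $L$. Iterating at most $L/\eps$ times, we obtain $\delta_m\le e^{CL}\cdot o(1)$.

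The first coordinate of $V_m$ now gives the first claim. The second coordinate stays bounded, which together with $f_0=0$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Theorem_corners} and \ref{Theorem_DBM}]
By Propositions \ref{Prop_corners} and \ref{Prop_DBM}, the $\beta\to\infty$ limits exist and are centered Gaussian. It therefore suffices to show that their covariances converge to \eqref{eq_limit}. Fix $(i,s)$ and $(j,t)$ with $s\le t$. Apart from the factor $\sqrt{\tau(s)\tau(t)}\to1$ in Theorem \ref{Theorem_DBM}, both covariances have the form
\begin{equation}\label{eq_sum}
N^{1/3}\sum_{m=1}^k\frac2m\,u^k_{k+1-i}(m)\,u^\ell_{\ell+1-j}(m)\prod_{r=0}^{m-1}q_r,
\end{equation}
where
\begin{align*}
k&=\kappa(s),&\ell&=\kappa(t),&q_r&=\sqrt{(k-r)/(\ell-r)}&&\text{in Theorem \ref{Theorem_corners}},\\
k&=N,&\ell&=N,&q_r&=\sqrt{\tau(s)/\tau(t)}&&\text{in Theorem \ref{Theorem_DBM}}.
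\end{align*}
Fix $L>0$. In both cases $k/N\to1$, $\ell/N\to1$, $0\le q_r\le1$, and
\begin{equation}\label{eq_q}
q_r=1-\bigl(t-s+o(1)\bigr)N^{-1/3}\qquad\text{uniformly over }r\le LN^{1/3}.
\end{equation}
From here on the two models need not be distinguished.

The rows of \eqref{eq_u} are unit vectors. By the Cauchy--Schwarz inequality, the terms of \eqref{eq_sum} with $m>LN^{1/3}$ contribute at most $2/L$ in absolute value. With $y_m=mN^{-1/3}$, the sum of the other terms is
$$
N^{-1/3}\sum_{m:\ 0<y_m\le L}\frac2{y_m}\cdot N^{1/6}u^k_{k+1-i}(m)\cdot N^{1/6}u^\ell_{\ell+1-j}(m)\cdot\prod_{r=0}^{m-1}q_r.
$$
By Lemma \ref{Lemma_Airy} (applied with $2L$ in place of $L$) and \eqref{eq_q}, the summands are uniformly $O(y_m)$, and they tend to $\frac2y\mathcal A_i(y)\mathcal A_j(y)e^{-(t-s)y}$ whenever $y_m\to y\in(0,L)$. By bounded convergence, this Riemann sum tends to
$$
2\int_0^L\mathcal A_i(y)\mathcal A_j(y)\,e^{-(t-s)y}\,\frac{\d y}y.
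$$
Letting $L\to\infty$, we conclude that \eqref{eq_sum} converges to \eqref{eq_limit}.
\end{proof}

\end{document}
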